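\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathop{\rm Tr}}

\title{The Hubbard model with infinite range hopping to all orders in $1/L$ and its relation to the Hatsugai-Kohmoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $N$ component Hubbard model is studied at positive temperature by replacing its atoms, one at a time, with free fermion sites. For every hopping matrix and interaction, the free energy and the Green function are shown to be those of the Hubbard-I approximation, up to an error quadratic in a local measure of the hopping. For infinite range hopping on $L$ sites the partition function is obtained to all orders in $1/L$, with an exponentially small error at the best truncation. Its ratio to that of the Hatsugai-Kohmoto model tends to an explicit constant, in general different from one. A necessary and sufficient condition for the thermodynamic equivalence of the two models is given.
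\end{abstract}

\section{Introduction}

Few exact results on the Hubbard model \cite{Hub} are available outside one dimension \cite{LW}. Much of what we know comes from soluble limits and from soluble models that resemble it. It is then important to know how far the resemblance goes.

One such model is due to Hatsugai and Kohmoto \cite{HK} (the HK model). Its interaction is local in momentum space, so that it is a collection of independent atoms. It is reviewed in ref.~\cite{Rev}. Recent work has extended it to several orbitals with $N$ components \cite{HMP} and has connected it to the Hubbard model by mixing clusters of momenta \cite{Mai}. These cluster models are ensembles of finite Hubbard models \cite{MCB}.

A soluble limit of the Hubbard model itself is that of infinite range hopping (IRH). Its thermodynamics was found by van Dongen and Vollhardt \cite{vDV}. Ground states at special fillings \cite{Sal} and the spectrum at $U=\infty$ \cite{Kir} were studied later. Nogueira and Anda \cite{NA} observed that the IRH HK model has the same free energy density, and used this equivalence to write down the Green function and the $N$ component free energy of the IRH Hubbard model. None of these works gives the partition function at finite $U$ beyond its extensive part, which does not feel the interplay of hopping and interaction.

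In this work we prove a comparison, valid for any hopping matrix, between the Hubbard model and a free model that realizes the Hubbard-I approximation, Eqs.~(\ref{main}) and (\ref{mainG}). The estimate allows arbitrarily large hopping eigenvalues, as the IRH model requires. We then solve the $N$ component IRH model to all orders in $1/L$, Eq.~(\ref{all}), and find that it departs from the HK model already at the first subleading order, Eq.~(\ref{ratio}). Finally we determine all the dispersions for which the equivalence of ref.~\cite{NA} holds.

Several ingredients are known. The Hubbard-I approximation \cite{Hub,Held} is the lowest order of the formal expansion about the atomic limit \cite{Met,PST}. Auxiliary free levels are a standard way to represent a self-energy \cite{BE}. Replacing variables one at a time is Lindeberg's method \cite{Lin,Cha}, which was applied to the couplings of quantum spin glasses in ref.~\cite{Cra}. Here it is the atoms that are replaced. The step that admits unbounded hopping is a rotation of the orbitals before each replacement.

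\section{The HK model and the Hubbard-I model}

We consider fermions with $N\ge2$ components on a set $\Lambda$ of $L$ sites, at temperature $T=1/\beta>0$. For a complex $L\times L$ matrix $A$ we write $\hat A=\sum_{ij\sigma}A_{ij}c^\dag_{i\sigma}c_{j\sigma}$. The Hubbard model is
\begin{equation}
H=\hat h+\sum_iV_i,\qquad V_i=\frac U2n_i(n_i-1),\qquad Z=\Tr e^{-\beta H},
\end{equation}
where $n_i=\sum_\sigma c^\dag_{i\sigma}c_{i\sigma}$ and $U$ has either sign. The Hermitian matrix $h$ includes the chemical potential. If it is translation invariant, its eigenvalues are $\xi(\vec k)=\epsilon(\vec k)-\mu$.

An isolated atom with level $\lambda$ has the partition function
\begin{equation}
z(\lambda)=\sum_{n=0}^N\binom Nne^{-\beta E_n},\qquad E_n=\lambda n+\frac U2n(n-1).
\end{equation}
The HK model has one such atom for each momentum, so that \cite{HK,NA}\footnote{In the $N$ component formulas of ref.~\cite{NA} the interaction term of the exponent is printed with the opposite sign.}
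\begin{equation}
Z_{HK}=\prod_{\vec k}z(\xi(\vec k)).
\end{equation}
Since $E_{m+1}-E_m=\lambda+mU$, the atom has, for $0\le\tau\le\beta$,
\begin{equation}\label{two}
\langle c_\sigma(\tau)c^\dag_\sigma\rangle=\sum_{m=0}^{N-1}\frac{p_m\,e^{-\tau(\lambda+mU)}}{1+e^{-\beta(\lambda+mU)}},\qquad
p_m=\binom{N-1}m\frac{e^{-\beta E_m}+e^{-\beta E_{m+1}}}{z(\lambda)}.
\end{equation}
Here $p_m$ is the probability that the other $N-1$ components hold $m$ particles. The Matsubara Green function is $g(i\omega_n)=\sum_mp_m/(i\omega_n-\lambda-mU)$.

A free site can have the same two point function. Take modes $a_{m\sigma}$ with energies $\lambda+mU$, $m=0,\dots,N-1$, and put $c_\sigma=\sum_m\sqrt{p_m}\,a_{m\sigma}$. We call the modes orthogonal to the $c_\sigma$ auxiliary, and denote their particle number by $\tilde n$. The free site has the Hamiltonian $\lambda(n+\tilde n)+W$, with $W=U\sum_{m\sigma}m\,a^\dag_{m\sigma}a_{m\sigma}$. We give the atom the same auxiliary modes, uncoupled, so that its Hamiltonian is $\lambda(n+\tilde n)+V$. The two partition functions are
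\begin{equation}
z^V=z(\lambda)(1+e^{-\beta\lambda})^{N(N-1)},\qquad z^W=\prod_{m=0}^{N-1}\big(1+e^{-\beta(\lambda+mU)}\big)^N,
\end{equation}
and both sites obey Eq.~(\ref{two}).

Choose now a real level $\lambda_i$ for each site. For $X\subset\Lambda$, let the sites in $X$ be atoms and the others free:
\begin{equation}
H_X(h)=\hat h+\sum_i\lambda_i\tilde n_i+{\cal V}_X,\qquad {\cal V}_X=\sum_{i\in X}V_i+\sum_{i\notin X}W_i,
\end{equation}
\begin{equation}\label{Y}
Y_X(h)=\frac{\Tr e^{-\beta H_X(h)}}{\prod_{i\in X}z_i^V\prod_{i\notin X}z_i^W}.
\end{equation}
The auxiliary modes decouple when $X=\Lambda$, hence $Z=Y_\Lambda\prod_iz(\lambda_i)$. At the other extreme we define
\begin{equation}
Z_I=Y_\emptyset\prod_iz(\lambda_i).
\end{equation}
The Hamiltonian $H_\emptyset$ is quadratic. Eliminating its auxiliary modes gives
\begin{equation}\label{GI}
[G_I(i\omega_n)^{-1}]_{ij}=\delta_{ij}\,[g_i(i\omega_n)^{-1}+\lambda_i]-h_{ij}.
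\end{equation}
This is the Hubbard-I approximation, in the form that uses the self-energy of the isolated atom \cite{Held}. When all $\lambda_i$ equal $\lambda$, each eigenvalue $\xi$ of $h$ gives an independent $N\times N$ problem and
\begin{equation}\label{ZI}
Z_I=z(\lambda)^L\prod_\xi D(\xi-\lambda)^N,\qquad D(x)=\frac{\det(1+e^{-\beta M(x)})}{\det(1+e^{-\beta M(0)})},
\end{equation}
where $M(x)_{mm'}=(\lambda+mU)\delta_{mm'}+x\sqrt{p_mp_{m'}}$.

\section{The Hubbard model with arbitrary hopping}

In this section we bound the error of the Hubbard-I model. Let $\Gamma=T+|U|$, let $e_i$ be the unit vector of site $i$, and put $x_i=(h-\lambda_i)/\Gamma$. Define
\begin{equation}
\rho_i=\Big\langle e_i,\frac{x_i^2}{1+x_i^2}e_i\Big\rangle,\qquad
\rho_i'=\Big\langle e_i,\frac{x_i}{(1+x_i^2)^2}e_i\Big\rangle,\qquad
\delta_i=\rho_i+|\rho_i'|.
\end{equation}
Thus $\delta_i$ measures how far $e_i$ is from being an eigenvector of $h$ with eigenvalue $\lambda_i$. A distant eigenvalue contributes only through its overlap with $e_i$, not through its size. If $\lambda_i$ is chosen to minimize $\rho_i$, then $\rho_i'=0$.

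For a vector $\psi$ let $c_\sigma(\psi)=\sum_i\bar\psi_ic_{i\sigma}$. Let ${\cal G}_X(\tau)$ be the thermal average of $c_\sigma(\psi)(\tau)\,c_\sigma(\psi)^\dag$ for $H_X(h)$. We will show that, for every Hermitian $h$, all $\lambda_i$, $U$ and $T>0$, every unit vector $\psi$ and $0\le\tau\le\beta$,
\begin{align}
|\ln Z-\ln Z_I|&\le C(\beta\Gamma)^4\sum_i\delta_i^2,\label{main}\\
|{\cal G}_\Lambda(\tau)-{\cal G}_\emptyset(\tau)|&\le C(\beta\Gamma)^4\sum_i(\delta_i+|\psi_i|^2)^2.\label{mainG}
\end{align}
Throughout, $C$ denotes constants that depend only on $N$. Both inequalities follow by adding up the bounds for one replacement, $i\notin X$:
\begin{equation}\label{step}
\begin{split}
|\ln Y_{X\cup\{i\}}-\ln Y_X|&\le C(\beta\Gamma)^4\delta_i^2,\\
|{\cal G}_{X\cup\{i\}}-{\cal G}_X|&\le C(\beta\Gamma)^4(\delta_i+|\psi_i|^2)^2.
\end{split}
\end{equation}
Their proof rests on two facts.

The first fact is that a small rotation of the orbitals costs little, whatever the size of the hopping. Each term of ${\cal V}_X$ is an even operator on one site, of norm at most $C|U|$. For any vector $v$ we therefore have $O\equiv[{\cal V}_X,c_\sigma(v)]=\sum_j\bar v_jJ_j$, where $J_j$ is an odd operator on site $j$ and $\|J_j\|\le C|U|$. Odd operators on different sites anticommute, so
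\begin{equation}
O^\dag O\le\{O^\dag,O\}=\sum_j|v_j|^2\{J_j^\dag,J_j\}\le CU^2\|v\|^2 .
\end{equation}
The singular value decomposition then gives, for any matrix $A$ with trace norm $\|A\|_1$,
\begin{equation}
\|\hat A\|\le N\|A\|_1,\qquad\|[{\cal V}_X,\hat A]\|\le C|U|\,\|A\|_1 .
\end{equation}
Let $h_0$ be Hermitian and let $h'=e^A(h_0+B)e^{-A}$, where $A$ and $B$ are complex matrices and $\|A\|_1\le\pi$. Then $e^{-\hat A}H_X(h')e^{\hat A}=H_X(h_0)+Q$, with
\begin{equation}\label{Q}
Q=\hat B+\int_0^1dy\,e^{-y\hat A}[{\cal V}_X,\hat A]e^{y\hat A},\qquad
\|Q\|\le C\big(|U|\,\|A\|_1+\|B\|_1\big).
\end{equation}
Denote by $Y_X(h';O_1,O_2)$ the expression (\ref{Y}) with the numerator replaced by $\Tr[e^{-(\beta-\tau)H_X(h')}O_1e^{-\tau H_X(h')}O_2]$. We conjugate by $e^{\hat A}$, expand in powers of $Q$, and apply H\"older's inequality for traces to each term of the Dyson series. The result is
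\begin{equation}\label{up}
|Y_X(h';O_1,O_2)|\le C\|O_1\|\,\|O_2\|\,e^{\beta\|Q\|}\,Y_X(h_0).
\end{equation}
If $A$ is anti-Hermitian and $B$ is Hermitian, then $Q$ is Hermitian and also
\begin{equation}\label{low}
|\ln Y_X(h')-\ln Y_X(h_0)|\le\beta\|Q\|.
\end{equation}

The second fact is that the atom and the free site agree below fourth order. Let $P_i=1-2|e_i\rangle\langle e_i|$. Suppose that $h(s)$ is an entire matrix function, not necessarily Hermitian, such that
\begin{equation}\label{par}
P_ih(s)P_i=h(-s),\qquad h(0)_{ii}=\lambda_i .
\end{equation}
Write $\psi=\psi_\perp+\psi_ie_i$, and put $O_1(s)=c_\sigma(\psi_\perp)+s\bar\psi_ic_{i\sigma}$ and $O_2(s)=c_\sigma(\psi_\perp)^\dag+s\psi_ic^\dag_{i\sigma}$. Let $F_X(s)$ stand for either $Y_X(h(s))$ or $Y_X(h(s);O_1(s),O_2(s))$. We claim that
\begin{equation}\label{match}
F_{X\cup\{i\}}(s)-F_X(s)=O(s^4).
\end{equation}
Conjugation by $(-1)^{n_i+\tilde n_i}$ shows that both functions are even in $s$. By (\ref{par}), in the expansion $h(s)=h(0)+sh_1+s^2h_2+\dots$ the matrix $h_1$ has only entries joining $i$ to other sites, while $h(0)$ and $h_2$ have no such entries. At $s=0$ site $i$ is therefore isolated, with level $\lambda_i$. Expand in a Dyson series about this point. Every term of order $s^0$ or $s^2$ contains either none or two of the operators $c_{i\sigma'},c^\dag_{i\sigma'}$. Its trace factorizes into an average on site $i$ and a factor that does not depend on the type of that site. The average is equal to one, or vanishes because the particle number of each component is conserved, or is the function (\ref{two}) at some time in $[0,\beta]$. It is thus the same for the atom and the free site, which proves (\ref{match}).

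We now prove (\ref{step}). Put $e=e_i$, $x=x_i$, $\eta=\delta_i+|\psi_i|^2$ and $\kappa=\beta\Gamma\sqrt\eta$, with $\psi=0$ for the first inequality. Both right hand sides of (\ref{step}) are then $C\kappa^4$. If $\eta>1/2$ the claim is immediate: one replacement changes $\ln Y$ by at most $C\beta|U|$, we have $0\le{\cal G}_X\le1$, and $\beta\Gamma=1+\beta|U|$. We may also assume $\eta>0$, since otherwise site $i$ is isolated and $\psi_i=0$.

For $0<\eta\le1/2$ we filter out of $e$ its part far from $\lambda_i$:
\begin{equation}
b=\frac{(1+x^2)^{-1}e}{\|(1+x^2)^{-1}e\|}=e\cos\theta+v\sin\theta ,
\end{equation}
where $v$ is a unit vector orthogonal to $e$. We have $\langle e,(1+x^2)^{-1}e\rangle=1-\rho_i$, and the squared denominator lies between $(1-\rho_i)^2$ and $1-\rho_i$. Hence $\sin^2\theta\le\rho_i$ and
\begin{equation}\label{filter}
0\le\theta\le\frac\pi2\sqrt\eta,\qquad\|xb\|\le2\sqrt\eta,\qquad|\langle b,xb\rangle|\le4\eta .
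\end{equation}
The matrix $A=\theta(|v\rangle\langle e|-|e\rangle\langle v|)$ satisfies $e^Ae=b$. We separate the row and the column of site $i$ in the rotated hopping matrix:
\begin{equation}
e^{-A}he^A=h_0+|y\rangle\langle e|+|e\rangle\langle y|+\alpha|e\rangle\langle e|,\qquad h_0e=\lambda_ie,\quad y\perp e .
\end{equation}
By (\ref{filter}), $\|y\|\le2\Gamma\sqrt\eta$ and $|\alpha|\le4\Gamma\eta$. The family
\begin{equation}
h(s)=e^{sA}\Big[h_0+s\big(|y\rangle\langle e|+|e\rangle\langle y|\big)+s^2\alpha|e\rangle\langle e|\Big]e^{-sA}
\end{equation}
obeys (\ref{par}), and $h(1)=h$. For $|s|\sqrt\eta\le1$ we have $\|sA\|_1\le\pi$ and $\|O_{1,2}(s)\|\le2$, and Eq.~(\ref{Q}) gives $\beta\|Q\|\le C\kappa|s|$. Note that $Y_X(h_0)=Y_{X\cup\{i\}}(h_0)$; call this number $Y^0$.

If $\kappa>1$, Eq.~(\ref{low}) shows that both $\ln Y_X(h)$ and $\ln Y_{X\cup\{i\}}(h)$ are within $C\kappa\le C\kappa^4$ of $\ln Y^0$. The bound on the Green function is again trivial.

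If $\kappa\le1$, Eq.~(\ref{up}) bounds $F_X$ and $F_{X\cup\{i\}}$ by $CY^0$ on the disc $|s|\le1/\kappa$. Their difference has a zero of order four at the origin, so the Schwarz lemma gives
\begin{equation}
|F_{X\cup\{i\}}(1)-F_X(1)|\le C\kappa^4Y^0 .
\end{equation}
By (\ref{low}), both $Y_X(h)$ and $Y_{X\cup\{i\}}(h)$ are at least $Y^0/C$. Taking the logarithm in one case, and the quotient ${\cal G}_X=Y_X(h;O_1(1),O_2(1))/Y_X(h)$ in the other, we obtain (\ref{step}). This completes the proof of (\ref{main}) and (\ref{mainG}).

Note that the exponent $2$ in (\ref{main}) cannot be raised. Let $\phi(\xi)=1/(1+e^{\beta\xi})$, $\gamma=\phi(h)$ and $\lambda_i=\lambda$. At $U=0$ the mean of $V_i/U$ is $\binom N2\gamma_{ii}^2$. The mean of $W_i/U$ exceeds its value on an isolated site by $N(N-1)\phi(\lambda)[\gamma_{ii}-\phi(\lambda)]$. The variation of the $p_m$ is only a change of basis at this order. Therefore
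\begin{equation}\label{first}
\frac\partial{\partial U}(\ln Z-\ln Z_I)\Big|_{U=0}=-\beta\binom N2\sum_i[\gamma_{ii}-\phi(\lambda)]^2 .
\end{equation}
Take disjoint dimers with level $\lambda\ne0$ and a small hopping $t'$. Then $\delta_i=t'^2/(\Gamma^2+t'^2)$ and $\gamma_{ii}-\phi(\lambda)=\phi''(\lambda)t'^2/2+O(t'^4)$. The error per dimer is analytic in $(U,t')$. By (\ref{main}) it starts at order $t'^4$, and by (\ref{first}) the coefficient of $t'^4$ is nonzero for small $U\ne0$.

\section{The Hubbard model with infinite range hopping}

We now take $\lambda_i=\lambda=-\mu$. The IRH model has $\epsilon(\vec k)=-w\delta_{\vec k,0}$ with $w=Lt$ \cite{vDV}. It costs no more to treat any dispersion that is nonzero at only $r\ge1$ momenta, where it takes arbitrary values. Then $\delta_i\le2r/L$, and Eq.~(\ref{main}) becomes
\begin{equation}\label{rank}
|\ln Z-\ln Z_I|\le C(\beta\Gamma)^4r^2/L .
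\end{equation}
For the IRH model we conclude that
\begin{equation}\label{ratiow}
\ln\frac Z{Z_{HK}}=\ln\frac{z(\lambda)D(-w)^N}{z(\lambda-w)}+O\big((\beta\Gamma)^4/L\big),
\end{equation}
uniformly in $w$ and $\mu$.

Let $w=Lt$ with $t>0$, and let $L\to\infty$ with the other parameters fixed. One eigenvalue of $M(-w)$ is $-w+\lambda+U\sum_mmp_m+O(1/w)$. Here $\sum_mmp_m=(N-1)n/N$, where $n$ is the density of the isolated atom. The other eigenvalues are $\zeta_j+O(1/w)$, where $\zeta_1,\dots,\zeta_{N-1}$ are the eigenvalues of $M(0)$ compressed to the orthogonal complement of the vector $(\sqrt{p_m})$. For $U\neq0$ they are the zeros of the atomic Green function $g$. In $z(\lambda-w)$ the term with $N$ particles dominates, up to exponentially small corrections. Thus
\begin{equation}\label{ratio}
\frac Z{Z_{HK}}=z(\lambda)\,e^{\beta U(N-1)(N/2-n)}
\left[\frac{\prod_{j=1}^{N-1}(1+e^{-\beta\zeta_j})}{\prod_{m=0}^{N-1}(1+e^{-\beta(\lambda+mU)})}\right]^N+O(1/L).
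\end{equation}
For $N=2$ and $\mu=U/2$ we have $n=1$, $\zeta_1=0$ and $z=2(1+e^{\beta U/2})$, which gives
\begin{equation}\label{half}
\frac Z{Z_{HK}}=\frac{e^{\beta U/4}}{\cosh^3(\beta U/4)}+O(1/L).
\end{equation}
The free energy densities agree, as stated in ref.~\cite{NA}, for every $N$. The total free energies differ by a finite amount, which in (\ref{half}) approaches $U/2$ when $\beta U$ is large.

For a plane wave $|\psi_i|^2=1/L$. Eqs.~(\ref{mainG}) and (\ref{GI}) then give the Green function of the Hubbard model,
\begin{equation}
G(\vec k,i\omega_n)=\frac1{g(i\omega_n)^{-1}-\epsilon(\vec k)}+O\big(\beta(\beta\Gamma)^4r^2/L\big).
\end{equation}
For $w=Lt$ the zero mode does not propagate and the other modes are atomic. This proves the form that ref.~\cite{NA} inferred from the equality of the free energies. If instead $w\ne0$ is kept fixed and $U\ne0$, the two models have different Green functions at $\vec k=0$. The $N$ poles are the eigenvalues of $M(-w)$ for the Hubbard model and the numbers $\lambda-w+mU$ for the HK model, and these two sets have different sums.

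We now go to all orders. For disjoint sets of sites $J$ and $K$ define
\begin{equation}
\Delta_KY_J=\sum_{X\subset K}(-1)^{|K|-|X|}Y_{J\cup X},
\end{equation}
and let $a=2e(\beta\Gamma r)^4$, where $e$ is now Euler's number. We will show that, for every integer $q$ with $1\le q\le L/[2(\beta\Gamma r)^2]$,
\begin{equation}\label{all}
\left|\frac Z{Z_I}-\sum_{|K|<q}\frac{\Delta_KY_\emptyset}{Y_\emptyset}\right|\le C'\left(\frac{aq}L\right)^q .
\end{equation}
Here and below $C'$ depends only on $N$, $r$ and $\beta U$. In particular it is independent of $\mu$ and of the hopping amplitudes.

Fix $K$ with $|K|=q$. Let $\Pi$ project on the span of the $r$ plane waves, and $P_K$ on the sites of $K$. Choose an orthonormal basis $u_1,\dots,u_r$ of the range of $\Pi$ that diagonalizes $\Pi P_K\Pi$. Then
\begin{equation}
u_l=f_l\sin\theta_l+v_l\cos\theta_l,\qquad\sum_l\sin^2\theta_l=\Tr P_K\Pi=\frac{qr}L\le\frac12 .
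\end{equation}
The $v_l$ are orthonormal and vanish on $K$. The $f_l$ with $\theta_l>0$ are orthonormal and are supported in $K$. The Cauchy-Schwarz inequality gives $\sum_l\theta_l\le\frac\pi2r\sqrt{q/L}$. Introduce one complex variable $s_i$ for each $i\in K$, and put
\begin{equation}
S=\sum_{i\in K}s_i|e_i\rangle\langle e_i|,\qquad
A(s)=\sum_l\theta_l\big(S|f_l\rangle\langle v_l|-|v_l\rangle\langle f_l|S\big).
\end{equation}
The matrix $A=A(1,\dots,1)$ is anti-Hermitian and $e^Av_l=u_l$. Hence $h_0=e^{-A}he^A$ differs from $\lambda$ only on the span of the $v_l$. For $h_0$ the sites of $K$ are isolated, so $Y_{J\cup X}(h_0)=Y_J(h_0)$ for all $X\subset K$.

The family $h(s)=e^{A(s)}h_0e^{-A(s)}$ equals $h$ at $s=(1,\dots,1)$. Conjugation by $P_i$ reverses the sign of $s_i$ alone, and $h(s)e_i=\lambda e_i$ when $s_i=0$. Thus (\ref{par}) holds in each variable, for all values of the others. By (\ref{match}), the entire function $\Delta_KY_J(h(s))$ is divisible by $\prod_{i\in K}s_i^4$.

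On the polydisc $|s_i|\le R\equiv\sqrt{L/q}/(\beta\Gamma r)$ we have $\|A(s)\|_1\le\pi/(\beta\Gamma)$. Eqs.~(\ref{Q}) and (\ref{up}) bound our function there by $C2^qY_J(h_0)$. Since $R\ge1$, the Schwarz lemma applied in each variable gives
\begin{equation}\label{multi}
|\Delta_KY_J(h)|\le C2^qR^{-4q}Y_J(h_0)\le C'2^qR^{-4q}Y_\emptyset(h).
\end{equation}
In the last step we used (\ref{low}) to return from $h_0$ to $h$, and (\ref{step}) to pass from $J$ to $\emptyset$.

It remains to sum. M\"obius inversion gives $Y_\Lambda=\sum_{K\subset\Lambda}\Delta_KY_\emptyset$. Order the sites, and group the sets of size at least $q$ according to their $q$ largest elements. This yields the identity
\begin{equation}
Y_\Lambda=\sum_{|K|<q}\Delta_KY_\emptyset+\sum_{|K|=q}\Delta_KY_{J(K)},\qquad J(K)=\{i:i<\min K\}.
\end{equation}
The last sum has $\binom Lq\le(eL/q)^q$ terms, each bounded by (\ref{multi}). This proves (\ref{all}).

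The same count shows that the sets of a fixed size $j$ contribute $O(L^{-j})$. For large $L$, the choice $q=\lfloor L/(ea)\rfloor$ makes the error in (\ref{all}) at most $C'e^{-q}$, which is exponentially small in $L$.

Each order is a problem whose size does not grow with $L$. In the IRH model $Y_X$ depends only on $l=|X|$. Of the $L-l$ free sites only the uniform combination is coupled, and the other combinations cancel in (\ref{Y}). Therefore
\begin{equation}
Y_l=\frac{\Tr e^{-\beta H^{(l)}}}{z(\lambda)^l\,z^W},
\end{equation}
where $H^{(l)}$ is an Anderson model with $l$ atoms and $N$ bath levels per component:
\begin{gather}
H^{(l)}=\sum_{i=1}^l(\lambda n_i+V_i)+\sum_{m\sigma}(\lambda+mU)a^\dag_{m\sigma}a_{m\sigma}-t\sum_\sigma B_\sigma^\dag B_\sigma,\\
B_\sigma=\sum_{i=1}^lc_{i\sigma}+\sqrt{L-l}\sum_m\sqrt{p_m}\,a_{m\sigma}.
\end{gather}
In particular $Y_0=D(-w)^N$. For every fixed $q$, the solution of the $N$ component IRH Hubbard model reads
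\begin{equation}
Z=z(\lambda)^L\,Y_0\left[\sum_{j=0}^{q-1}\binom Lj\sum_{l=0}^j(-1)^{j-l}\binom jl\frac{Y_l}{Y_0}+O(L^{-q})\right].
\end{equation}
The correction of order $1/L$ inside the bracket is $L(Y_1/Y_0-1)$ and requires a single atom.

\section{The case of a general dispersion}

Let $h$ be any translation invariant matrix. Its dispersion may depend on $L$ and need not be bounded. For $\lambda_i=\lambda$ all the $\delta_i$ have a common value $\delta$, and Eqs.~(\ref{main}) and (\ref{ZI}) give
\begin{equation}\label{diff}
\frac1L\ln\frac Z{Z_{HK}}=\frac1L\sum_{\vec k}\Psi(\xi(\vec k)-\lambda)+O\big((\beta\Gamma)^4\delta^2\big),\qquad
\Psi(x)=\ln\frac{z(\lambda)D(x)^N}{z(\lambda+x)}.
\end{equation}
The function $\Psi$ is continuous and $\Psi(0)=0$. It vanishes identically at $U=0$. Turning on $U$ changes the atomic Hamiltonian and the matrix $M(x)$ by terms of norm at most $C|U|$, so that $|\Psi|\le C\beta|U|$.

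Fix $\beta$ and $\mu$. Let $\bar\phi_L$ and $\Sigma_L$ be the mean and the variance of the free occupation numbers $\phi(\xi(\vec k))$ over the $L$ momenta. We will show that
\begin{equation}\label{iff}
\lim_{L\to\infty}\frac1L\ln\frac Z{Z_{HK}}=0\ \text{ for every }U\qquad\Longleftrightarrow\qquad\lim_{L\to\infty}\Sigma_L=0 .
\end{equation}

For necessity, take $U>0$, put $u=\beta U\binom N2$, and let $Z_0$ be the partition function at $U=0$. The Bogoliubov inequality gives $\ln(Z/Z_0)\ge-uL\bar\phi_L^2$. In the HK model each momentum contributes to $Z/Z_0$ the free average of $\exp[-\beta Un(n-1)/2]$. The exponent has mean $-u\phi(\xi(\vec k))^2$ and lies in an interval of length $u$. By Hoeffding's lemma \cite{Hoe}, the logarithm of the average exceeds this mean by at most $u^2/8$. Therefore
\begin{equation}
\frac1L\ln\frac Z{Z_{HK}}\ge u\Sigma_L-\frac{u^2}8 ,
\end{equation}
and the equivalence fails whenever $0<u<8\limsup\Sigma_L$.

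For sufficiency, let $\Sigma_L\to0$. It is enough to consider subsequences on which $\bar\phi_L$ has a limit $\phi_*$. If $0<\phi_*<1$, choose $\lambda$ with $\phi(\lambda)=\phi_*$. The distribution of the $\xi(\vec k)$ then converges weakly to the point mass at $\lambda$. Both $\delta$ and the sum in (\ref{diff}) are built from averages of bounded continuous functions that vanish at this point, so both tend to zero.

If $\phi_*=0$, we use that in either model the interaction lies between $\pm|U|(N-1)/2$ times the particle number. Both $Z$ and $Z_{HK}$ then lie between the free partition functions with chemical potentials $\mu\pm|U|(N-1)/2$. The logarithms of these differ from $\ln Z_0$ by $O(L\bar\phi_L)=o(L)$. If $\phi_*=1$, the same argument applies to the holes, because $0\le\binom N2-\binom n2\le(N-1)(N-n)$. This proves (\ref{iff}).

Note that the criterion concerns the density of states, not the range of the hopping. It holds whenever all but $o(L)$ levels accumulate at one energy. It fails for every fixed continuous dispersion that is not constant, such as that of nearest neighbour hopping.

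Hopping of a large but finite range $\ell$ lies in between. Let $\epsilon(\vec k)=\epsilon_0(\ell\vec k)$ on $[-\pi,\pi)^d$, with $\epsilon_0$ continuous and integrable on $\mathbb R^d$, and take $\lambda=-\mu$. Since $\delta\le2(\Gamma L)^{-1}\sum_{\vec k}|\epsilon(\vec k)|$, we have $\delta=O(\ell^{-d})$ as $L\to\infty$. By (\ref{main}), every limit point of the free energy density of the Hubbard model satisfies
\begin{equation}
f=-T\ln z(-\mu)-NT\int_{[-\pi,\pi)^d}\frac{d^dk}{(2\pi)^d}\ln D(\epsilon(\vec k))+O(\ell^{-2d}).
\end{equation}
The integral is $O(\ell^{-d})$, because $|\ln D(x)|\le\beta|x|$. The Hubbard-I model thus gives exactly the first correction in the inverse range, at every $U$.

\section{Conclusion}

We have compared the $N$ component Hubbard model with the Hubbard-I model for an arbitrary hopping matrix. The error in the free energy is quadratic in the local quantities $\delta_i$, this power is optimal, and the estimate is insensitive to the size of the hopping eigenvalues.

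For infinite range hopping, the known solution fixed the extensive part of $\ln Z$. We have obtained the term of order one in closed form and every further order in terms of Anderson models of fixed size. The Hubbard and HK models are thermodynamically equivalent for all $U$ exactly when the variance of the free occupation numbers vanishes. Even then they separate at the next order, where it is the Hubbard-I model that remains exact.

All our results are for the grand canonical ensemble at positive temperature. The error in (\ref{ratiow}) is small as long as $(1+\beta|U|)^4\ll L$, so the expansion makes no statement about the ground state. The criterion (\ref{iff}) also does not exclude an accidental agreement of the two free energies at particular values of $U$.

\end{document}
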